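# Short Proofs for Fair Division with Market Values

Claude

*Autonomous unpublished manuscript*

## Abstract

Barman, Ebadian, Latifian, and Shah study allocations of indivisible goods that are fair both under the agents' utilities and under a common market valuation. Their main result is that SD-EF1 on both sides is impossible in general, whereas EF1 for the agents with SD-EF1 for the market can always be achieved in polynomial time. We give simpler, self-contained proofs of both statements. The impossibility follows from three pairs of inequalities, with no case analysis. The algorithm needs one pass of top trading cycles for every $n$ goods, in place of envy-cycle elimination followed by topological sorting. We also give a short proof of their existence theorem for Pareto optimal allocations that are fair under market values.

## 1 Introduction

Heirs who divide an estate can judge the outcome in two ways. Each can compare the shares by her own tastes, and all can compare them by an appraiser's figures. Barman, Ebadian, Latifian, and Shah [2] asked when one allocation of indivisible goods can pass both tests. In their model, each agent $i$ has an additive utility $u_i$, and the appraisal is a further additive function $v$.

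They consider envy-freeness up to one good (EF1) and its ordinal strengthening, SD-EF1. Their main result says that the stronger notion cannot be guaranteed on both sides, but that it can be guaranteed on the market side together with EF1 on the agents' side. This note simplifies the proof of each half.

### 1.1 Our Contributions

Section 3 proves the main result in full, including polynomial running time. For the negative half (Theorem 1), we keep the instance of [2] and replace its two chains of forced assignments by one sign computation.

For the positive half (Theorem 2), the known proof allocates $n$ goods at a time. Between rounds, it builds the envy graph, removes cycles until none remain, bounds the number of removals, and sorts the resulting graph topologically. We replace these steps by one pass in which each agent chooses a bundle exactly once. The agents then pick new goods in the reverse order. The only combinatorial fact needed is that a map from a nonempty finite set to itself has a cycle.

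Section 4 treats the paper's principal result on Pareto optimality. We prove existence directly, and for all monotone market valuations. We do not reprove the running-time bound that [2, Theorem 5] attaches to this further result.

| Agents | Market | Earlier proof | Proof here |
|---|---|---|---|
| SD-EF1 | SD-EF1 (impossible) | Two cases of forced assignments [2, Theorem 1] | One sign computation |
| EF1 | SD-EF1 | Cycle elimination and topological sorting [2, Corollary 1], [6] | One trading pass per round |
| fPO | EF1 or EQ1 | Three-phase Fisher-market search [2, Theorem 5 and Corollary 2] | One counter per agent (existence only) |

### 1.2 Related Work

The closest work to Theorem 2 is the algorithm of Biswas and Barman [6] for EF1 under cardinality constraints, which builds on the envy-cycle elimination of Lipton et al. [11]. The positive result of [2] is a reduction to it, and Bu et al. [7] use the same method. The simplest version we know is the 2026 account of Yoneda and Yoneda [15], which retains both cycle elimination and topological sorting. The division into blocks comes from [2, 7]. The observation that an agent needs to be ahead only in the old bundles or only in the new goods comes from [6]. What we change is how the bundles are reassigned and the picking order is found.

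Top trading cycles is Gale's procedure, published by Shapley and Scarf [12], and its link with serial dictatorship is classical [1]. Bhaskar, Sricharan, and Vaish [5] use top-trading envy cycles to allocate chores. Shoshan, Segal-Halevi, and Hazon [13, Appendix A.3] note that removing such cycles need not provide the order required in [6]. For goods, the remedy is to remove the *agents* on each cycle, as Gale does, and record when they leave. Suksompong [14] recently gave an $O(nm)$-time implementation of envy-cycle elimination for the unconstrained problem.

Equitable and efficient allocations were obtained through Fisher markets by Freeman et al. [9] and by Garg and Murhekar [10], whose analyses [2] adapts. Section 4 borrows from [9] the idea of taking a good only from an agent who stays above the minimum. Its small bid changes are in the spirit of Bertsekas's auction [4], and its passage to a limit follows an idea of [3].

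## 2 Preliminaries

There is a set $\mathcal N$ of $n$ agents and a set $\mathcal M$ of $m$ goods. The subjective utilities $u_i$ and the market valuation $v$ are nonnegative and additive. An *allocation* is a partition $A=(A_1,\dots,A_n)$ of $\mathcal M$. A *top set* of an additive function $f$ is a set of the form $\{g\in\mathcal M: f(g)\ge f(h)\}$ with $h\in\mathcal M$.

**Definition 1 (EF1 and SD-EF1).** Let $(f_i)_{i\in\mathcal N}$ be a profile of valuations. An allocation $A$ is *EF1* if, whenever $i,j\in\mathcal N$ and $A_j\ne\emptyset$, some $g\in A_j$ satisfies
$$f_i(A_i)\ge f_i(A_j\setminus\{g\}).$$
It is *SD-EF1* if, for all such $i$ and $j$, some $g\in A_j$ satisfies
$$|A_i\cap T|\ge |(A_j\setminus\{g\})\cap T|\quad\text{for every top set $T$ of $f_i$.}$$

We take $f_i=u_i$ for the subjective side and $f_i=v$ for the market side. The following restatement is standard; compare [8, Proposition 1].

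**Lemma 1.** *An allocation is SD-EF1 if and only if $|A_j\cap T|\le |A_i\cap T|+1$ for all $i,j$ and every top set $T$ of $f_i$.*

*Proof.* The condition is necessary because deleting one good lowers each count by at most one. For sufficiency, delete a good of largest $f_i$-value from $A_j$. This good belongs to every top set that meets $A_j$. ∎

## 3 Simultaneous Envy-Freeness

We begin with the negative half.

**Theorem 1.** *Some instance with two agents and seven goods has no allocation that is SD-EF1 for both the subjective utilities and the market valuation.*

*Proof.* Take any valuations with the following strict rankings, which are those of [2]:
$$
\begin{aligned}
v&:\ g_1\succ g_2\succ g_3\succ g_4\succ g_5\succ g_6\succ g_7,\\
u_1&:\ g_1\succ g_3\succ g_2\succ g_5\succ g_4\succ g_7\succ g_6,\\
u_2&:\ g_1\succ g_5\succ g_2\succ g_3\succ g_6\succ g_7\succ g_4.
\end{aligned}
$$
Suppose that such an allocation exists. Put $x_k=1$ if agent 1 holds $g_k$, and $x_k=-1$ otherwise.

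A sum of evenly many signs is even. By Lemma 1, the sum over a top set of even size is therefore nonnegative for $u_1$, nonpositive for $u_2$, and zero for $v$. The market thus gives
$$x_1+x_2=x_3+x_4=x_5+x_6=0.$$
After cancelling these pairs, the agents' conditions read as follows.

| Top set | Agent 1 | Agent 2 | Consequence |
|---|---|---|---|
| two goods | $x_1+x_3\ge0$ | $x_1+x_5\le0$ | $x_3\ge x_5$ |
| four goods | $x_3+x_5\ge0$ | $x_3+x_5\le0$ | $x_3=-x_5$ |
| six goods | $x_5+x_7\ge0$ | $x_3+x_7\le0$ | $x_3\le x_5$ |

Hence $x_3=x_5=0$, a contradiction. ∎

The positive half uses the following procedure.

**Trade-and-Pick Algorithm.** List the goods by nonincreasing market value. Append fewer than $n$ dummy goods of value zero so that the list splits into consecutive *blocks* of $n$ goods. Start with empty bundles. For each block, form an empty queue and perform two steps.

1. **Trade.** Each agent outside the queue points to her favorite among the bundles held outside the queue, possibly her own. Following the pointers from holder to holder leads to a cycle, possibly of length one. The agents on this cycle take the bundles they point to and join the *front* of the queue, in any order. Repeat until everyone is in the queue.
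2. **Pick.** From the front of the queue to the back, each agent adds to her bundle her favorite remaining good of the block.

At the end, discard the dummy goods. All ties are broken arbitrarily.

**Theorem 2.** *For every instance, Trade-and-Pick returns in polynomial time an allocation that is EF1 for the subjective utilities and SD-EF1 for the market valuation.*

*Proof.* Each trade adds at least one agent to the queue, so there are at most $n$ trades per block and the running time is polynomial.

*Market side.* Bundles are only traded whole, so each receives exactly one good from every block. A top set of $v$ is an initial segment of the list, so it consists of whole blocks and at most one partial block. Any two bundles therefore meet it in numbers of goods that differ by at most one, and Lemma 1 applies.

*Subjective side.* We show that both steps preserve the inequalities
$$u_i(A_j)-u_i(A_i)\ \le\ \max_{g\in A_j}u_i(g)\qquad\text{for all } i,j, \tag{1}$$
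where an empty maximum is $0$. These inequalities express EF1, hold initially, and are unaffected by discarding dummies.

Trading preserves (1): the collection of bundles is unchanged, and no agent loses utility, since her own bundle is among her options.

Now let $A$ denote the bundles after trading, and let $g_i$ be the good that $i$ picks. After picking, the left side of (1) for $i\neq j$ becomes
$$\big[u_i(A_j)-u_i(A_i)\big]+\big[u_i(g_j)-u_i(g_i)\big].$$
Each bracket is at most $\max_{g\in A_j\cup\{g_j\}}u_i(g)$, so it suffices that one of them is nonpositive. If $j$ is ahead of $i$ in the queue, then $j$ joined no earlier than $i$, so $A_j$ was available when $i$ chose $A_i$. If $j$ is behind $i$, then $g_j$ was available when $i$ chose $g_i$. ∎

**Remark 1.** A block can be processed in $O(n^2)$ arithmetic operations. Maintain each agent's value for each bundle, and follow the pointers along a path, computing only the pointer of its last agent. Each such computation takes $O(n)$ time and either extends the path or closes a cycle. When a cycle leaves, only the pointer into it needs recomputing. At most $2n$ pointers are therefore computed. For $m\ge n$, the total time is $O(nm+m\log m)$.

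## 4 Extension to Pareto Optimality

We now let each agent have her own monotone market valuation $v_i$, which need not be additive.

**Definition 2 (EQ1 and fPO).** An allocation $A$ is *equitable up to one good* (EQ1) if, whenever $i,j\in\mathcal N$ and $A_j\neq\emptyset$, some $g\in A_j$ satisfies $v_i(A_i)\ge v_j(A_j\setminus\{g\})$. It is *fractionally Pareto optimal* (fPO) if no fractional allocation gives every agent at least as much subjective utility and some agent more.

**Theorem 3.** *If $u_i(g)>0$ for all $i$ and $g$, then some allocation is fPO for the subjective utilities and EQ1 for the market valuations.*

*Proof.* Number the goods $1,\dots,m$ and fix $q>1$. Given counters $d\in\mathbb Z_{\ge0}^n$, let agent $i$ bid
$$u_i(g)\,q^{-\lfloor (d_i+g)/m\rfloor}$$
for good $g$. Let $A(d)$ give each good to its highest bidder, breaking ties by index. Raising $d_j$ by one lowers exactly one bid of $j$. Thus $j$ loses at most one good, and nobody else loses any.

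*Equitability.* Start from counters that maximize $\min_i v_i(A_i(d))$, and call this maximum $t$. It is attained because there are finitely many allocations. Call $j$ *rich* if her bundle is nonempty and has $v_j$-value above $t$ after the removal of any one good. While some agent is rich, raise her counter by one.

All values remain at least $t$. Moreover, once an agent's counter has been raised, her value stays above $t$. By the choice of $t$, some agent $r$ therefore never has her counter raised. If $d_j-d_r$ is large enough, then $r$ outbids $j$ on every good, so $j$ is not rich. Hence all counters stay bounded and the process stops. At that point every value is at least $t$ and nobody is rich, so the allocation is EQ1.

*Efficiency.* For the final counters, let $w_i$ be proportional to $q^{-d_i/m}$, with $\sum_iw_i=1$. Since
$$\lfloor (d_i+g)/m\rfloor-\lfloor (d_j+g)/m\rfloor\ \ge\ (d_i-d_j)/m-1,$$
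comparing bids gives
$$q\,w_iu_i(g)\ge w_ju_j(g)\qquad\text{for all } i,j \text{ and } g\in A_i(d).$$
Let $q\downarrow1$ along a sequence on which the final allocation is a fixed $A$ and the weights converge to some $w$. Then $A$ is EQ1 and gives each good $g$ to a maximizer of $w_iu_i(g)$. So $A$ maximizes $\sum_i w_iu_i$ over all fractional allocations.

Let $X$ be a fractional allocation that is at least as good as $A$ for everyone. Then $X$ is also a maximizer, so each agent of positive weight has the same utility in $X$ as in $A$. Since $\max_iw_iu_i(g)>0$ for every $g$, agents of weight zero receive nothing in any maximizer. Nobody is better off in $X$, and $A$ is fPO. ∎

When all $v_i$ equal $v$, EQ1 is the same as EF1 for $v$. This recovers [2, Corollary 2] and extends it beyond additive market values.

**Corollary 1.** *For positive additive utilities and any monotone market valuation, some allocation is fPO for the utilities and EF1 for the market valuation.*

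## 5 Conclusion and Future Work

The main result of [2] follows from a sign computation and from letting agents choose bundles in one order and new goods in the opposite order. Our argument relies on agents comparing the total utilities of whole bundles. It therefore does not settle the reverse combination, which was posed in [2].

> **Open Question 1 ([2]).** Can SD-EF1 for the agents always be combined with EF1 for the market?

It would also be useful to have an efficient algorithm for Theorem 3 with an analysis as short as the existence proof.
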